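\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\SxS}{(S^2\times S^2)}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Torelli groups of reducible $4$-manifolds]{Torelli groups of reducible $4$-manifolds with odd $b_+$ and arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

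\begin{abstract}
Baraglia showed that certain connected sums with $b_+\equiv 3 \pmod 4$ and $b_-\ge 5b_++4$ have infinitely generated Torelli group. We extend this to every signature, and to $b_+\equiv 13\pmod{16}$. It follows that the Torelli group of any sufficiently large stabilisation of a closed simply-connected $4$-manifold surjects onto $\Z_2^\infty$, except possibly when each of $b_+$ and $b_-$ is $1$, $5$ or $9$ modulo $16$. In particular there are no exceptions if the signature is not divisible by $4$. The diffeomorphisms are built from commutators and are detected by a circle-equivariant families Bauer--Furuta invariant. We also give applications to positive scalar curvature metrics and to mapping class groups.
\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, $4$-manifolds are closed, oriented, smooth and simply-connected, and diffeomorphisms preserve orientation. We write $M(X)$ for the smooth {\em mapping class group} of $X$. The {\em Torelli group} $T(X)$ is the kernel of the action of $M(X)$ on $H^2(X;\Z)$. By \cite{qui,gghkp} its elements are topologically isotopic to the identity, so its non-trivial elements are the classes of {\em exotic diffeomorphisms}. We write $\Z_2^\infty$ for a countably infinite direct sum of copies of $\Z_2$.

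Ruberman \cite{rub1,rub2} discovered exotic diffeomorphisms and showed that $T(X)$ can be infinitely generated. His method counts solutions of gauge-theoretic equations in $1$-parameter families. Like its extensions in \cite{bk1,bt}, it needs $b_+(X)$ to be even. Examples with odd $b_+$ include a Dehn twist on $2K3\#\SxS$ \cite{lin} and diffeomorphisms of various irreducible $4$-manifolds \cite{bk2,kpt,kon2}. The closest work to ours is that of Baraglia \cite{bar}. He proved that $T(X)$ surjects onto $\Z_2^\infty$ for
\begin{equation}\label{equ:old}
X=n\SxS\#(n+1)K3 \quad\text{and}\quad X=(4n+3)\CP^2\# b\CPb,
\end{equation}
where $n\ge1$ and $b\ge 20n+19$. These manifolds all have $b_+\equiv3\pmod4$ and $b_-\ge5b_++4$.

We remove the restriction to very negative signature, and we also treat manifolds with $b_+\equiv 13\pmod{16}$. Call an integer $a$ {\em admissible} if $a\ge4$ and $a\not\equiv1,5,9\pmod{16}$. For admissible $a$ put
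\[
r(a)=\begin{cases}1& a\text{ even},\\ 2& a\equiv3\pmod4,\\ 4& a\equiv13\pmod{16}.\end{cases}
\]
For $m<0$, the notation $mK3$ means $|m|$ copies of $\overline{K3}$.

\begin{theorem}\label{thm:main}
There are constants $\epsilon>0$ and $C$ with the following property. Suppose that $b_+(X)$ is admissible, put $r=r(b_+(X))$, and suppose that $X$ is one of:
\begin{itemize}
\item[(1)] $n\SxS\# mK3$, where $n\ge1$, $m\in\Z$ and $m\le n+r-1$, or
\item[(2)] $a\CP^2\# b\CPb$.
\end{itemize}
If $\sigma(X)\le\epsilon\, b_+(X)-C$, or if $b_-(X)\ge5b_+(X)+4(r-1)$, then there is a surjective homomorphism $T(X)\to\Z_2^\infty$.
\end{theorem}

The second alternative with $r=2$ gives exactly the manifolds (\ref{equ:old}). With $r=4$ it gives, for example, $\SxS\#4K3$ and $13\CP^2\#b\CPb$ for $b\ge77$. The first alternative covers all but finitely many of the manifolds $a\CP^2\#b\CPb$ with $a$ admissible and $b\ge a$. It also leads to a statement about every smooth structure.

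\begin{theorem}\label{thm:stable}
Let $X$ be any $4$-manifold and put $X_n=X\#n\SxS$. For all sufficiently large $n$, the group $T(X_n)$ surjects onto $\Z_2^\infty$, except possibly when each of $b_+(X_n)$ and $b_-(X_n)$ is $1$, $5$ or $9$ modulo $16$. In particular:
\begin{itemize}
\item[(1)] if $4\nmid\sigma(X)$, then $T(X_n)$ is infinitely generated for all large $n$;
\item[(2)] $T(n\SxS)$ is infinitely generated for all large $n\not\equiv1,5,9\pmod{16}$.
\end{itemize}
\end{theorem}

Both theorems come from the following criterion. It requires neither an infinite family of smooth structures nor that the manifold dissolves. Here $c(\s)$ is the first Chern class of a spin$^c$-structure, $d(\s)$ is the expected dimension of the Seiberg--Witten moduli space, and $BF$ is the $S^1$-equivariant Bauer--Furuta invariant.

\begin{theorem}\label{thm:crit}
Let $Y$ be one of:
\begin{itemize}
\item[(1)] an indefinite $4$-manifold with $b_+(Y)\ge2$, having a spin$^c$-structure $\s_Y$ such that $c(\s_Y)\neq0$ and $BF(Y,\s_Y)$ is not divisible by $2$, or
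\item[(2)] a sum $Y_1\#\cdots\#Y_r$ with $2\le r\le4$, where each $Y_i$ has $b_+(Y_i)\equiv3\pmod4$ and a spin$^c$-structure $\s_i$ with $d(\s_i)=0$ and $SW(Y_i,\s_i)$ odd. We assume that $Y_1$ is indefinite, that $c(\s_1)\ne0$, and that $b_+(Y)\equiv12\pmod{16}$ if $r=4$.
\end{itemize}
Then $T(Y\#\SxS)$ surjects onto $\Z_2^\infty$.
\end{theorem}

The same invariants show that in Theorem \ref{thm:main}, in case (2) and in case (1) with $m=0$, the space of positive scalar curvature metrics has infinitely many components (Corollary \ref{cor:psc}).

Infinitely generated mapping class groups were found in \cite{bar2,kon,bt,bar}. Our last result adds to this list. Its case (2) with $j=1$ is in \cite{bar}.

\begin{theorem}\label{thm:mcg}
Let $n\ge1$ and $j\in\{1,2,3\}$, with $n\equiv1\pmod4$ if $j=3$. Let $X$ be one of:
\begin{itemize}
\item[(1)] $n\SxS\#(n+j)K3$, or
\item[(2)] $(4n+3j)\CP^2\#(20n+19j)\CPb$.
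\end{itemize}
Then $M(X)$ is not finitely generated.
\end{theorem}

The proofs start, as in \cite{bk1,bar}, from a diffeomorphism $f$ of $Y\#\SxS$ which is supported in the last summand and whose families invariant recovers the invariant of $Y$. In those papers $f$ is compared with a diffeomorphism coming from a second smooth structure on $Y$. We compare $f$ with one of its own conjugates, supplied by Wall's realisation theorem. Wall's theorem is used to move cohomology classes in a related way in \cite{rub2,bt}. Since a single manifold $Y$ suffices, we can apply the geography theorem of Hanke, Kotschick and Wehrheim \cite{hkw} directly. The idea of changing the parity of $b_+$ by adding further summands is Baraglia's \cite[Theorem 1.2]{bar}. His invariant is non-equivariant, and it vanishes for four summands because $\eta^4=0$. Retaining the circle action allows a fourth summand, and this gives $b_+\equiv13\pmod{16}$. The case of even $b_+$ needs only the usual families Seiberg--Witten invariant, and is included for the sake of Theorem \ref{thm:stable}.

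One would like Theorem \ref{thm:stable} to hold with no congruence condition. We have not proved this, and Remark \ref{rem:limit} explains why the construction misses the three remaining classes.

\subsection{Structure of the paper}
Section \ref{sec:bf} contains the homotopy theory that we need and the construction of the invariant. In Section \ref{sec:exotic} we prove Theorem \ref{thm:crit} and deduce Theorems \ref{thm:main} and \ref{thm:stable}. Theorem \ref{thm:mcg} is proved in Section \ref{sec:mcg}.

\section{Equivariant $1$-parameter Bauer--Furuta invariants}\label{sec:bf}

\subsection{Equivariant stable homotopy classes}

Let $S^1$ act on $\C$ by multiplication and trivially on $\R$. Write $S^R$ for the one-point compactification of a representation $R$, and put
\[
A(k,b)=\operatorname*{colim}_{p,q}\big[S^{\C^{k+p}\oplus\R^q},S^{\C^p\oplus\R^{b+q}}\big]^{S^1}.
\]
For a spin$^c$-structure $\s$ on $X$, let $k(\s)=(c(\s)^2-\sigma(X))/8$ be the index of the Dirac operator, so that $d(\s)=2k(\s)-b_+(X)-1$. Fix an orientation of $H^+(X)$. Finite-dimensional approximation of the monopole map gives
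\[
BF(X,\s)\in A(k(\s),b_+(X)),
\]
and this invariant takes connected sums to smash products \cite{bf,b2}.

For $b\ge2$ there is an isomorphism with a stable cohomotopy group
\begin{equation}\label{equ:cp}
A(k,b)\cong\pi^{b-1}(\CP^{k-1}),
\end{equation}
where the right side is zero if $k\le0$ \cite[\S3]{bf}. It is induced by the collapse $S^{\C^k}\to\Sigma S(\C^k)_+$. In particular $A(k,b)$ is finitely generated.

Forgetting the action gives $\res:A(k,b)\to\pi^s_{2k-b}$. For $k\ge1$ there is also a transfer
\[
\tr:\pi^s_{2k-b-1}\to A(k,b).
\]
To define $\tr(x)$, collapse $S^{\C^k}$ onto the compactified tubular neighbourhood $S^1_+\wedge S^{2k-1}$ of a free orbit, and compose with the equivariant extension of the stable map $x:S^{2k-1}\to S^b$. Under (\ref{equ:cp}), this is pullback by the collapse $\CP^{k-1}\to S^{2k-2}$. If $y$ is an equivariant map of representation spheres, the shear $(z,v)\mapsto(z,z^{-1}v)$ identifies $id_{S^1_+}\wedge y$ with $id_{S^1_+}\wedge\res(y)$. This gives the usual reciprocity formula
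\begin{equation}\label{equ:frob}
\tr(x)\wedge y=\pm\tr(x\cdot\res(y)).
\end{equation}

For $k\ge2$, the group $A(k,2k-1)$ is infinite cyclic with generator $\tr(1)$. If $d(\s)=0$ and $b_+(X)\ge3$, then
\begin{equation}\label{equ:sw}
BF(X,\s)=\pm SW(X,\s)\tr(1)
\end{equation}
by \cite[\S3]{bf}. The class $\res\tr(1)$ is represented by $S^{2k-1}\to\CP^{k-1}\to S^{2k-2}$, the attaching map of the top cell of $\CP^k/\CP^{k-2}$. For the generator $w$ of $H^2(\CP^k;\Z_2)$ we have $Sq^2w^{k-1}=(k-1)w^k$. Hence $\res\tr(1)$ is the Hopf class $\eta$ if $k$ is even, and is zero if $k$ is odd.

Let $\nu$ generate $\pi_3^s\cong\Z_{24}$. Recall that $\eta^2\neq0$ and $\eta^3=12\nu$.

\begin{lemma}\label{lem:nu}
Let $k\ge4$ be even. The kernel of $\tr:\pi_3^s\to A(k,2k-4)$ is generated by $k\nu$. In particular, $\tr(\eta^3)\ne0$ if and only if $8\mid k$.
\end{lemma}
\begin{proof}
The tangent bundle of $\CP^{k-1}$ is stably $L^{\oplus k}$, where $L$ is the hyperplane bundle. By (\ref{equ:cp}) and the Pontryagin--Thom construction, $A(k,2k-4)$ is the bordism group of closed $3$-manifolds $P$ with a map $g:P\to\CP^{k-1}$ and a stable real isomorphism $TP\cong g^*L^{\oplus k}$. The class $\tr(l\nu)$ is represented by $S^3$ with a constant map, and with the bounding stable framing twisted by $l\in\pi_3(SO)\cong\Z$.

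Suppose that $\tr(l\nu)=0$, and cap off a null-bordism with a disc. We obtain a closed oriented $4$-manifold $Z$, not necessarily simply-connected, and a map $g:Z\to\CP^{k-1}$. The stable class $TZ-g^*L^{\oplus k}$ is the pullback of $l$ times a generator of $\widetilde{KO}(S^4)$ by a degree one map. This generator has $p_1=\pm2$. Writing $u=g^*c_1(L)$, we get
\begin{equation}\label{equ:p1}
w_2(Z)=ku \bmod 2=0,\qquad 3\sigma(Z)-ku^2=\pm2l.
\end{equation}
Since $Z$ is spin, $u^2$ is even, and $16\mid\sigma(Z)$ by Rochlin's theorem. Thus $l\in24\Z+k\Z$.

Conversely, take $Z=S^2\times S^2$ and a map $g$ with $u^2=2$ which is constant on a disc. The complement of the disc is homotopy equivalent to $S^2\vee S^2$, and both $TZ$ and $g^*L^{\oplus k}$ are stably trivial over it. It is therefore a null-bordism of $\tr(l\nu)$ for some $l$, and (\ref{equ:p1}) gives $l=\pm k$.
\end{proof}

\begin{proposition}\label{prop:prod}
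Let $2\le r\le4$, let $k_1,\dots,k_r$ be positive even integers, and let $u_i$ be an odd multiple of the generator of $A(k_i,2k_i-1)$. If $r=4$, assume that $8\mid k_1+\dots+k_4$. Then $u_1\wedge\dots\wedge u_r$ has order two.
\end{proposition}
\begin{proof}
We have $\res(u_i)=\eta$, so the product equals $\tr(\eta^{r-1})$ by (\ref{equ:frob}). It is therefore killed by $2$. For $r\le3$ it restricts to $\eta^r\neq0$. For $r=4$ it is non-zero by Lemma \ref{lem:nu}.
\end{proof}

\begin{remark}
The observation that a fourth summand can survive equivariantly is due to Bauer. In \cite[Proposition 4.5]{b2} the condition for four summands is stated as $b_+\equiv4\pmod8$. As $b_+=2k-4$, Lemma \ref{lem:nu} shows that the stronger condition $b_+\equiv12\pmod{16}$ is needed. This is why we have included a proof.
\end{remark}

\subsection{An equivariant invariant of diffeomorphisms}

We now give an equivariant version of the invariant in \cite[\S2]{bar}. Let $M(X,\s)$ be the stabiliser of $\s$ in $M(X)$. Let $\sgn_+(f)=\pm1$ record the action of $f$ on the orientations of maximal positive definite subspaces of $H^2(X;\R)$. Assume that $BF(X,\s)=0$, and put
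\[
A_\s=A(k(\s),b_+(X)-1).
\]

Let $f$ preserve $\s$. A lift of $f$ to $\s$ gives a spin$^c$-structure on the vertical tangent bundle of the mapping torus $E(f)\to S^1$. Two lifts differ by a map $X\to S^1$, so they are homotopic. The families Bauer--Furuta construction \cite{szy,bk} gives an equivariant map of fibrewise one-point compactifications over $S^1$,
\[
F:S^{V\oplus U}\to S^{V'\oplus U\oplus H^+},
\]
well defined up to stabilisation and homotopy. Here $V,V'$ are complex bundles whose difference is the Dirac index, $U$ is a real bundle, and $H^+$ is the bundle of harmonic self-dual $2$-forms.

Pull these bundles back to $[0,1]$ and trivialise them, starting from the fibres over $0$. Then $F$ becomes a path $F_\tau$ in the space of pointed equivariant maps between two fixed representation spheres. We have $F_1=\phi F_0$, where $\phi$ is the action of the linear monodromies on this space. After stabilisation, the fundamental group of the space, based at the constant map, is $A_\s$. The map $\phi$ acts on $A_\s$ as multiplication by $\sgn_+(f)$, because complex general linear groups are connected and $U$ occurs in both source and target.

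Since $BF(X,\s)=0$, after stabilising we may choose a path $N$ from the constant map to $F_0$. Follow $N$, then $F_\tau$, then the reverse of $\phi N$. This loop defines a class $e(f,N)\in A_\s$. Changing $N$ by a loop $\alpha\in A_\s$ changes $e(f,N)$ by $(1-\sgn_+(f))\alpha$. A homotopy of $F$ can be absorbed into $N$. The following classes therefore depend only on the isotopy class of $f$.

\begin{definition}
For $f\in M(X,\s)$, let $\overline{FBF}_\s(f)$ be the image of $e(f,N)$ in $A_\s/2A_\s$. For $f\in T(X)$, let $FBF_\s(f)=e(f,N)\in A_\s$.
\end{definition}

The reduction modulo $2$ plays the role that pin-cobordism plays in \cite{bar}.

\begin{proposition}\label{prop:hom}
The maps $FBF_\s:T(X)\to A_\s$ and $\overline{FBF}_\s:M(X,\s)\to A_\s/2A_\s$ are homomorphisms. For $h\in M(X)$ we have
\[
FBF_{h\s}(hfh^{-1})=\sgn_+(h)FBF_\s(f),
\]
and likewise for $\overline{FBF}$.
\end{proposition}
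\begin{proof}
Take a family over a pair of pants with monodromies $f_1,f_2$, and use one null-homotopy $N$ at the base point for all loops. The class of the concatenation of the two loops is $e(f_1,N)+\sgn_+(f_1)e(f_2,N)$. This proves the first assertion. For the second, $h$ induces an isomorphism of the spin$^c$ mapping tori, which multiplies the orientation of $H^+$ by $\sgn_+(h)$.
\end{proof}

\begin{lemma}\label{lem:empty}
Suppose that, for some fibrewise metric and self-dual perturbation on $E(f)$, the Seiberg--Witten equations for $\s$ have no solution on any fibre. Then $\overline{FBF}_\s(f)=0$. If $f\in T(X)$, then $FBF_\s(f)=0$.
\end{lemma}
\begin{proof}
Scaling the perturbation to zero shows that we may compute with the perturbed monopole map. This map is proper, so its image misses a uniform neighbourhood of the zero section. Sufficiently large finite-dimensional approximations then miss the zero section. Pushing radially to infinity gives an equivariant fibrewise null-homotopy of $F$.
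\end{proof}

\begin{proposition}\label{prop:finite}
Fix $X$, a diffeomorphism $f$ and an integer $k$. Among the spin$^c$-structures with $k(\s)=k$, only finitely many have $BF(X,\s)\ne0$, and only finitely many have $FBF_\s(f)$ defined and non-zero.
\end{proposition}
\begin{proof}
Fix a fibrewise metric on $E(f)$. The Weitzenb\"ock formula bounds the $L^2$-norm of the self-dual curvature of an unperturbed solution, independently of the fibre and of $\s$. As $c(\s)^2$ is fixed, the classes $c(\s)$ for which there is a solution lie in a bounded subset of $H^2(X;\R)$, so they are finite in number. For all other $\s$, Lemma \ref{lem:empty} and its proof show that both invariants vanish.
\end{proof}

\subsection{Gluing formulas}

We use Tomlin's extension \cite{tom} of Bauer's connected sum theorem: the $S^1$-equivariant Bauer--Furuta map of a fibrewise connected sum is stably homotopic to the fibrewise smash product of the maps of the summands. The next proposition is the equivariant form of the gluing formulas of \cite[\S2.2]{bar}.

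Let $\s_0$ be the spin$^c$-structure on $S^2\times S^2$ with $c(\s_0)=0$. Take the product of a reflection on each factor, and isotope it to a diffeomorphism $\rho$ which is the identity on a ball. It acts as $-1$ on $H^2$.

\begin{proposition}\label{prop:glue}\leavevmode
\begin{itemize}
\item[(1)] Let $X=Y\#\SxS$ and $\s=\s_Y\#\s_0$. Then $BF(X,\s)=0$, we have $A_\s=A(k(\s_Y),b_+(Y))$, and
\[
\overline{FBF}_\s(id_Y\#\rho)=BF(Y,\s_Y)\bmod 2A_\s.
\]
\item[(2)] Suppose that $BF(X,\s)=0$, and let $t$ be a diffeomorphism which represents an element of $T(X)$ and is the identity on a ball. For any $(W,\s_W)$,
\[
FBF_{\s\#\s_W}(t\#id_W)=\pm FBF_\s(t)\wedge BF(W,\s_W).
\]
\end{itemize}
\end{proposition}
\begin{proof}
(1) The family $E(\rho)$ is spin and has a fibrewise metric of positive scalar curvature. Scaling the quadratic terms of its monopole map to zero identifies its Bauer--Furuta map with the inclusion $S^0\to S^{H^+}$ given by the zero section \cite[Lemma 2.8]{bar}. This homotopy is $S^1$-equivariant. On a single fibre the inclusion is equivariantly null-homotopic, so $BF(X,\s)=0$.

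The bundle $H^+$ is the M\"obius line bundle. Choose a section with one transverse zero, lying away from the base point, and scale it to infinity outside a small interval around that zero. The resulting section of $S^{H^+}$ is homotopic to the zero section, is at infinity over the base point, and passes once around the fibre. Smash it with a representative of $BF(Y,\s_Y)$ and take $N$ to be constant. This gives $e(id_Y\#\rho,N)=\pm BF(Y,\s_Y)$.

(2) If $G$ represents $BF(W,\s_W)$, then the loop defining the left side can be formed from $F\wedge G$ and $N\wedge G$.
\end{proof}

\section{Exotic diffeomorphisms}\label{sec:exotic}

\subsection{A commutator construction}

We use Wall's realisation theorem \cite[Theorem 2]{wall}: if $Y$ is indefinite, then every automorphism of the intersection lattice of $Y\#\SxS$ is induced by a diffeomorphism. Since our manifolds are simply-connected, we identify spin$^c$-structures with characteristic vectors of the lattice.

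\begin{lemma}\label{lem:orbit}
Let $\Lambda$ be an indefinite unimodular lattice of rank at least $3$. Every non-zero $c\in\Lambda$ has an infinite orbit under $O(\Lambda)$.
\end{lemma}
\begin{proof}
By the classification of indefinite forms there is a non-zero isotropic vector $z_0$. For every $v$, the vector $2(v\cdot z_0)v-(v\cdot v)z_0$ is isotropic, so isotropic vectors span $\Lambda\otimes\mathbb{Q}$. Choose an isotropic $z\in\Lambda$ with $c\cdot z\ne0$. For $x\in2\Lambda$ orthogonal to $z$, the Eichler transformation
\[
\gamma_x(v)=v+(v\cdot z)x-(v\cdot x)z-\tfrac12(x\cdot x)(v\cdot z)z
\]
belongs to $O(\Lambda)$. As the rank is at least $3$, we can take $x\notin\mathbb{Q}z$. Then $\gamma_{jx}(c)\equiv c+j(c\cdot z)x$ modulo $\mathbb{Q}z$, and these vectors are distinct for distinct $j\in\Z$.
\end{proof}

\begin{proposition}\label{prop:comm}
Let $Y$ be indefinite with $b_+(Y)\ge2$, and let $c(\s_Y)\ne0$. Put $X=Y\#\SxS$ and $\s=\s_Y\#\s_0$. Then there exists $t\in T(X)$ with
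\[
FBF_\s(t)\equiv BF(Y,\s_Y)\pmod{2A_\s}.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:orbit} and Proposition \ref{prop:finite}, there is an automorphism $\gamma$ of the lattice of $Y$ with $BF(Y,\gamma^{-1}\s_Y)=0$. By Wall's theorem, $\gamma\oplus1$ is induced by some $h\in M(X)$. The diffeomorphism $f=id_Y\#\rho$ induces $1\oplus(-1)$, which commutes with $\gamma\oplus1$. Hence $f$ and $hfh^{-1}$ have the same action on cohomology. Both preserve $\s$, and
\[
t=f\,(hfh^{-1})^{-1}
\]
lies in $T(X)$. Propositions \ref{prop:hom} and \ref{prop:glue}(1) give, in $A_\s/2A_\s$,
\begin{align*}
\overline{FBF}_\s(t)&=\overline{FBF}_\s(f)-\overline{FBF}_{h^{-1}\s}(f)\\
&=BF(Y,\s_Y)-BF(Y,\gamma^{-1}\s_Y)=BF(Y,\s_Y).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:image}
Let $Y$ be as in Theorem \ref{thm:crit}, and in case (2) put $\s_Y=\s_1\#\cdots\#\s_r$. Let $X=Y\#\SxS$ and $\s=\s_Y\#\s_0$. Then the group $FBF_\s(T(X))$ surjects onto $\Z_2$.
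\end{proposition}
\begin{proof}
Call this group $I$. It suffices to show that $I\ne2I$. In case (1), Proposition \ref{prop:comm} shows that $I\not\subset2A_\s$, which is enough.

In case (2), each $k(\s_i)=(b_+(Y_i)+1)/2$ is even. Their sum is $(b_+(Y)+r)/2$, which is divisible by $8$ when $r=4$. By Proposition \ref{prop:comm} and (\ref{equ:sw}), there is $t_1\in T(Y_1\#\SxS)$ such that $u_1=FBF_{\s_1\#\s_0}(t_1)$ is an odd multiple of the generator. Isotope $t_1$ to be the identity on a ball, and extend it by the identity over $Y_2\#\cdots\#Y_r$ to get $t\in T(X)$. By Proposition \ref{prop:glue}(2),
\[
FBF_\s(t)=\pm u_1\wedge BF(Y_2,\s_2)\wedge\dots\wedge BF(Y_r,\s_r).
\]
This has order two by Proposition \ref{prop:prod}. Thus $I$ is a finitely generated abelian group with an element of order two, and so $I\ne2I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Keep the notation above, and choose a surjection $\theta:I\to\Z_2$. The $M(X)$-orbit $\mathcal O$ of $\s$ is infinite, by Wall's theorem and Lemma \ref{lem:orbit}. By Proposition \ref{prop:hom}, $FBF_{\s'}(T(X))=I$ for every $\s'\in\mathcal O$. By Proposition \ref{prop:finite}, the maps $\theta\circ FBF_{\s'}$ are the components of a homomorphism
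\begin{equation}\label{equ:phi}
\varphi:T(X)\to\bigoplus_{\s'\in\mathcal O}\Z_2.
\end{equation}
Every component is non-zero, whereas a finite subgroup of the direct sum is supported on finitely many coordinates. The image of $\varphi$ is therefore a countably infinite vector space over $\Z_2$, so it is isomorphic to $\Z_2^\infty$.
\end{proof}

Ruberman's argument from \cite{rub3} now applies to these manifolds.

\begin{corollary}\label{cor:psc}
For $Y$ as in Theorem \ref{thm:crit}, the space of positive scalar curvature metrics on $X=Y\#\SxS$ is empty or has infinitely many path components.
\end{corollary}
\begin{proof}
If $t\in T(X)$ preserves a component, then $E(t)$ has a fibrewise metric of positive scalar curvature. For small perturbations there are no irreducible solutions. Since $b_+(X)\ge2$, a generic small perturbation has no reducible solutions either. So $\varphi(t)=0$ by Lemma \ref{lem:empty}, where $\varphi$ is the map (\ref{equ:phi}). The stabiliser of each component thus has infinite index in $T(X)$.
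\end{proof}

\subsection{Standard manifolds}

Call a $4$-manifold {\em standard} if it is diffeomorphic to $a\CP^2\#b\CPb$ or to $n\SxS\#mK3$ with $m\in\Z$. A standard manifold is determined by $b_+$, the signature, and whether it is spin. We use the well-known diffeomorphisms
\begin{equation}\label{equ:rel}
\begin{gathered}
K3\#\overline{K3}\cong22\SxS,\qquad K3\#\CP^2\cong4\CP^2\#19\CPb,\\
\SxS\#\CPb\cong\CP^2\#2\CPb,
\end{gathered}
\end{equation}
and their orientation reversals \cite{gom,gs}. They show that a connected sum of standard manifolds is standard if it is spin, or if the summands include both $\CP^2$ and $\CPb$.

For a symplectic $4$-manifold $V$, put $x(V)=(b_+(V)+1)/2$ and $y(V)=c_1(V)^2$, so that $\sigma(V)=y-8x$. If $x\ge2$, then the canonical spin$^c$-structure of $V$, or of any blowup of $V$, has $d=0$ and $SW=\pm1$ by Taubes' theorem \cite{tau}. We need two families of symplectic manifolds.

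The first consists of the elliptic surfaces $E(x)_p$ with $x\ge2$ and one multiple fibre, of multiplicity $p\ge2$. They have $y=0$, and the canonical class is $(x-1)p-1$ times a primitive class. In particular it is non-zero, and $E(x)_p$ is spin exactly when $x$ is even and $p$ is odd. By results of Mandelbaum, Moishezon and Gompf \cite{man,moi,gom},
\begin{equation}\label{equ:ell}
E(x)_p\#\SxS\cong\begin{cases}\frac x2\SxS\#\frac x2K3&\text{if $E(x)_p$ is spin},\\ 2x\CP^2\#10x\CPb&\text{otherwise.}\end{cases}
\end{equation}
The second family is provided by the following theorem.

\begin{theorem}[{Hanke--Kotschick--Wehrheim \cite[Theorem 5]{hkw}}]\label{thm:hkw}
There are constants $\lambda>8$ and $\kappa$ as follows. For all integers $x\ge1$ and $0\le y\le\lambda x-\kappa$ with $y\equiv8x\pmod{16}$, there is a spin symplectic $4$-manifold $V$ with $x(V)=x$ and $y(V)=y$ such that $V\#\SxS$ is standard.
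\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\epsilon=(\lambda-8)/2$ and $C=9\epsilon+\kappa+64$. Write $a=b_+(X)$ and $b=b_-(X)$, and set
\[
x=\frac{a-3(r-1)}2,\qquad y_0=5a-b+4(r-1).
\]
Then $x\ge2$ is an integer, which is even if $r>1$, and
\begin{equation}\label{equ:sig}
y_0-8x=\sigma(X)+16(r-1).
\end{equation}
In case (1) we have $y_0=4(n-m+r-1)\ge0$, and $y_0\equiv8x\pmod{16}$ by (\ref{equ:sig}).

We will choose $j\ge0$ and a symplectic manifold $V$ with $x(V)=x$, $y(V)=y_0+j$ and $c_1(V)\ne0$. Given these, put
\[
Y_1=V\#j\CPb,\qquad Y=Y_1\#(r-1)K3,\qquad X'=Y\#\SxS.
\]
Then $b_+(X')=a$, and $\sigma(X')=\sigma(X)$ by (\ref{equ:sig}). We will arrange that $X'$ is standard, and that it is spin exactly when $X$ is. It then follows that $X'\cong X$.

Suppose first that $y_0\le0$, and put $j=-y_0$. In case (1) we have $j=0$ and $x$ is even, and we take $V=E(x)_3$. In case (2) we take $V=E(x)_2$. By (\ref{equ:ell}) and (\ref{equ:rel}), $X'$ has the required properties.

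Now suppose that $y_0>0$. The hypothesis then says that $\sigma(X)\le\epsilon a-C$. In case (1) put $j=0$. In case (2) choose $1\le j\le16$ with $y_0+j\equiv8x\pmod{16}$. In both cases $y=y_0+j$ is positive, and
\[
y-8x\le\sigma(X)+64\le\epsilon(a-9)-\kappa\le(\lambda-8)x-\kappa.
\]
Take $V$ from Theorem \ref{thm:hkw}. It has $c_1(V)\ne0$ because $y>0$. In case (1), $X'$ is a spin connected sum of standard manifolds, so it is standard. In case (2), the standard spin manifold $V\#\SxS$ has $2\chi+3\sigma=y+4>0$ and $b_2>0$. It therefore has a summand $S^2\times S^2$ or $\overline{K3}$. By (\ref{equ:rel}), adding $\CPb$ to either of these produces both $\CP^2$ and $\CPb$ summands. Hence $X'$ is standard and non-spin.

In all cases $V$ is indefinite. For the elliptic surfaces this is clear, and for the spin manifolds it follows from Donaldson's diagonalisation theorem. Give $Y_1$ and the copies of $K3$ their canonical spin$^c$-structures. If $r=1$, then Theorem \ref{thm:crit}(1) applies to $Y$, by (\ref{equ:sw}). If $r>1$, then $b_+(Y_1)=2x-1\equiv3\pmod4$. Moreover $b_+(Y)=a-1\equiv12\pmod{16}$ when $r=4$. So Theorem \ref{thm:crit}(2) applies.
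\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Two $4$-manifolds with isomorphic intersection forms become diffeomorphic after sufficiently many stabilisations \cite{wall2}. Together with Rochlin's theorem and the classification of indefinite forms, this shows that $X_n$ is standard for large $n$. In the spin case $X_n\cong n'\SxS\#mK3$, where $m$ is fixed and $n'\ge|m|+1$ for large $n$. The signature does not depend on $n$, so for large $n$ the inequality $\sigma\le\epsilon b_+-C$ holds for both orientations of $X_n$. Reversing orientation does not change the Torelli group. Hence Theorem \ref{thm:main} applies whenever one of $b_+(X_n)$ and $b_-(X_n)$ is admissible. If neither is, then both are $1$ modulo $4$, and so $4\mid\sigma(X)$.
\end{proof}

\begin{remark}\label{rem:limit}
Let $Y$ be a sum of $r\ge2$ spin$^c$ manifolds, each with $d=0$ and $b_+\ge3$. By (\ref{equ:frob}), its Bauer--Furuta invariant vanishes if some summand has odd Dirac index. Otherwise it is a multiple of $\tr(\eta^{r-1})$, which is zero for $r\ge5$. By Lemma \ref{lem:nu}, such a sum cannot have a non-zero invariant when $b_+(Y)\equiv0,4,8\pmod{16}$. The three missing classes therefore need a different input.
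\end{remark}

\section{Non-finitely generated mapping class groups}\label{sec:mcg}

One infinite orbit of spin$^c$-structures was enough for the Torelli group. For the mapping class group we need infinitely many orbits. As in \cite{bar2,kon,bar}, we distinguish them by divisibility.

\begin{lemma}\label{lem:fg}
Let $X=Y\#\SxS$ with $Y$ indefinite, and fix $k\in\Z$. Suppose that $M(X)$ is finitely generated. Then the spin$^c$-structures with $k(\s)=k$ for which $FBF_\s:T(X)\to A_\s$ is defined and non-zero form finitely many $M(X)$-orbits.
\end{lemma}
\begin{proof}
By Wall's theorem, $M(X)/T(X)$ is the full automorphism group of the intersection lattice. This group is arithmetic, hence finitely presented \cite{bs}. It follows that $T(X)$ is the normal closure in $M(X)$ of finitely many elements $t_1,\dots,t_l$. If $FBF_\s\ne0$, then $FBF_\s(ht_ih^{-1})\ne0$ for some $h$ and $i$. By Proposition \ref{prop:hom}, $FBF_{h^{-1}\s}(t_i)\ne0$. Proposition \ref{prop:finite} leaves only finitely many possibilities for $h^{-1}\s$.
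\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mcg}]
Let $p\ge2$ be odd in case (1) and even in case (2), and put $Y=E(2n)_p\#jK3$. By (\ref{equ:ell}) and (\ref{equ:rel}), we have $X\cong Y\#\SxS$ for every such $p$. With the canonical spin$^c$-structures on its summands, $Y$ satisfies Theorem \ref{thm:crit}(2). Indeed, when $j=3$ we have $b_+(Y)=4n+8\equiv12\pmod{16}$.

Proposition \ref{prop:image} now gives a spin$^c$-structure $\s^{(p)}$ on $X$ such that $FBF_{\s^{(p)}}\ne0$. Its first Chern class has square zero and divisibility $(2n-1)p-1$. These spin$^c$-structures all have the same Dirac index, and they lie in distinct orbits. By Lemma \ref{lem:fg}, $M(X)$ is not finitely generated.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bar2} D. Baraglia, \emph{On the mapping class groups of simply-connected smooth $4$-manifolds}, arXiv:2310.18819.

\bibitem{bar} D. Baraglia, \emph{Exotic diffeomorphisms of reducible $4$-manifolds with odd $b_+$}, arXiv:2606.31295.

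\bibitem{bk1} D. Baraglia and H. Konno, \emph{A gluing formula for families Seiberg--Witten invariants}, Geom. Topol. \textbf{24} (2020).

\bibitem{bk} D. Baraglia and H. Konno, \emph{On the Bauer--Furuta and Seiberg--Witten invariants of families of $4$-manifolds}, J. Topol. \textbf{15} (2022).

\bibitem{bk2} D. Baraglia and H. Konno, \emph{Irreducible $4$-manifolds can admit exotic diffeomorphisms}, arXiv:2412.14398.

\bibitem{bt} D. Baraglia and J. Tomlin, \emph{Exotic diffeomorphisms of $4$-manifolds with $b_+=2$}, arXiv:2511.13976.

\bibitem{b2} S. Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. \textbf{155} (2004).

\bibitem{bf} S. Bauer and M. Furuta, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: I}, Invent. Math. \textbf{155} (2004).

\bibitem{bs} A. Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973).

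\bibitem{gghkp} D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell, \emph{Pseudo-isotopies of simply connected $4$-manifolds}, arXiv preprint (2023).

\bibitem{gom} R. Gompf, \emph{Sums of elliptic surfaces}, J. Differential Geom. \textbf{34} (1991).

\bibitem{gs} R. Gompf and A. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem{hkw} B. Hanke, D. Kotschick and J. Wehrheim, \emph{Dissolving four-manifolds and positive scalar curvature}, Math. Z. \textbf{245} (2003), arXiv:math/0306096.

\bibitem{kpt} S. Kang, J. Park and M. Taniguchi, \emph{Exotic diffeomorphisms and psc metrics on the $4$-sphere}, arXiv:2611.37808.

\bibitem{kon} H. Konno, \emph{The homology of moduli spaces of $4$-manifolds may be infinitely generated}, Forum Math. Pi \textbf{12} (2024).

\bibitem{kon2} H. Konno, \emph{Exotic Dehn twists on sums of $4$-manifolds, nuclei, and exotic structures}, arXiv:2611.04541.

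\bibitem{lin} J. Lin, \emph{Isotopy of the Dehn twist on $K3\#K3$ after a single stabilization}, Geom. Topol. \textbf{27} (2023).

\bibitem{man} R. Mandelbaum, \emph{Decomposing analytic surfaces}, in Geometric Topology (Athens, Georgia, 1977), Academic Press, 1979.

\bibitem{moi} B. Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Mathematics 603, Springer, 1977.

\bibitem{qui} F. Quinn, \emph{Isotopy of $4$-manifolds}, J. Differential Geom. \textbf{24} (1986).

\bibitem{rub1} D. Ruberman, \emph{An obstruction to smooth isotopy in dimension $4$}, Math. Res. Lett. \textbf{5} (1998).

\bibitem{rub2} D. Ruberman, \emph{A polynomial invariant of diffeomorphisms of $4$-manifolds}, Geom. Topol. Monogr. \textbf{2} (1999).

\bibitem{rub3} D. Ruberman, \emph{Positive scalar curvature, diffeomorphisms and the Seiberg--Witten invariants}, Geom. Topol. \textbf{5} (2001).

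\bibitem{szy} M. Szymik, \emph{Characteristic cohomotopy classes for families of $4$-manifolds}, Forum Math. \textbf{22} (2010).

\bibitem{tau} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994).

\bibitem{tom} J. Tomlin, \emph{A general connected sum formula for the families Bauer--Furuta invariant}, arXiv preprint (2025).

\bibitem{wall} C. T. C. Wall, \emph{Diffeomorphisms of $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964).

\bibitem{wall2} C. T. C. Wall, \emph{On simply-connected $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964).

\end{thebibliography}

\end{document}
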